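\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop-s}[subsection]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\bP{\mathbb P}
\def\cA{\mathcal A}\def\DD{\mathcal D}\def\EE{\mathcal E}\def\KK{\mathcal K}
\def\MM{\mathcal M}\def\OO{\mathcal O}\def\PP{\mathcal P}\def\QQ{\mathcal Q}
\def\TT{\mathcal T}\def\UU{\mathcal U}\def\VV{\mathcal V}\def\ZZ{\mathcal Z}

\begin{document}
\title{Polynomial stability conditions and the adiabatic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

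\begin{abstract}
We integrate Bridgeland stability conditions on the fibers of a flat projective morphism along a smooth base of arbitrary dimension. Every stability condition over the base is induced by a local t-structure on the total space, and its heart is Noetherian if the central charge is rational.

Over a projective base, interlacing chains of such stability conditions yield locally finite polynomial stability conditions on the total space. When the fibers are points, these are Bayer's stability conditions. In general they include the adiabatic limit, in which the base becomes large while the stability condition on the fibers stays fixed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\colon X\to Y$ be a flat projective morphism, and suppose that the fibers of $f$ carry Bridgeland stability conditions. This article constructs from them t-structures and polynomial stability conditions on $D^b(X)$. The family may have singular fibers, the dimensions of base and fiber are arbitrary, and the stability conditions on the fibers need not be geometric.

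\subsection{The large volume limit}
Bayer \cite{Bayer} extended Bridgeland's definition \cite{Bri} to central charges with values in $\C[m]$. He constructed such stability conditions on every normal projective variety, and they model the limit in which an ample class tends to infinity. Bridgeland stability conditions near that limit are now known to exist, by Li \cite{Li}. His construction was extended to families in \cite{LLL}, and the full support property is proved in \cite{Cheng}.

A fibration gives another limit, in which only a class pulled back from $Y$ tends to infinity. Such a limit should exist for each point of the stability manifold of the fibers. For products with a curve, Y.~Liu \cite{Liu} constructed Bridgeland stability conditions of this kind. Polynomial stability conditions adapted to elliptic fibrations have been studied by Lo, see for instance \cite{Lo}.

\subsection{Stability conditions in families}
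Both Bayer and Liu start from a t-structure that is local on the base. For Bayer it is the standard one. For a constant family it is provided by the theorem of Abramovich and Polishchuk \cite{AP,Pol}.

For non-constant families there is the notion of a \emph{stability condition over $Y$} from \cite{BLMNPS}. It is a collection of stability conditions on the fibers, and a local t-structure is part of the definition only after base change to a Dedekind scheme. Our first task is therefore to construct one over a base of higher dimension.

\subsection{Results}
Let $Y$ be smooth of dimension $n$, and let $c(y)$ be the codimension of a point $y\in Y$.

Theorem \ref{thm:local} shows that for every stability condition over $Y$, the objects whose fiber at each $y$ has phases in $(0,1+c(y)]$ form the heart of a bounded t-structure on the total space. This heart is Noetherian when the central charge is rational. We do not know of an earlier proof for non-constant families with $n\ge2$.

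Our main result is Theorem \ref{thm:main}. Bayer's construction depends on complex numbers $\rho_0,\dots,\rho_n$, which we regard as stability conditions on a point. We replace them by stability conditions $\sigma_0,\dots,\sigma_n$ over $Y$ whose phases interlace. If $Y$ is projective and the central charge of $\sigma_d$ is $\chi(\xi_d\otimes-)$, then
\[
Z(E)(m)=\int_Y\sum_{d=0}^n m^d\omega^d\cdot\ch\bigl(f_*(\xi_d\otimes E)\bigr)\cdot U
\]
is the central charge of a locally finite polynomial stability condition. Here $\omega$ is an ample class and $U$ is a unipotent class on $Y$. The limiting slicing is described explicitly in terms of the fibers. Both theorems also hold for $Y$-linear semiorthogonal components of $D^b(X)$.

By Proposition \ref{prop:stable}, every family of stable objects over $Y$ is a stable object on $X$. Moreover, every stable object over the generic point of a subvariety of $Y$ extends to a stable object on $X$, with no modification of the base.

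\subsection{What is not proved}
One would like to go further, and to show that in the adiabatic limit $Z(m)$ is the central charge of a Bridgeland stability condition for each large $m$. We fall short of this. Already over a curve, Liu's argument uses a positivity property of constant families, and we do not know a substitute for it in general. We also do not prove boundedness of the semistable objects of Theorem \ref{thm:main}.

\subsection{The method}
The main step is Proposition \ref{prop:extend}, a substitute for Langton's theorem over a base of any dimension. A semistable object over the generic point of a subvariety usually has no semistable extension. We show that it has one extension whose phases drop by at most $\eta$, and another one satisfying the dual bound. To find them, we make the object into a family over an alteration, using the reduction of stabilizers of Edidin and Rydh \cite{ER}. We then push forward a very positive or a very negative twist.

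The remaining steps adapt known ideas. Lemma \ref{lem:serre} is a form of the Serre vanishing in \cite{AP}. Direct summands are handled by Thomason's device of passing to $T\oplus T[1]$. The gluing in Proposition \ref{prop:glue} follows the construction of perverse coherent sheaves by Deligne and Bezrukavnikov, and Proposition \ref{prop:stable} imitates their intermediate extension; see \cite{AB}, and \cite{Kas} for real-valued perversities. The argument for Proposition \ref{prop:refine} is modeled on \cite[Proposition 2.4]{Bri} and \cite{Andre}.

\subsection{Notation}
We work over $\C$, and all functors are derived. Points of $Y$ are scheme-theoretic points. We write $d(y)$ for the dimension of the closure $\overline y$, so that $c(y)=n-d(y)$. Extension closure is denoted by $\langle\ \rangle$, and $\UU*\VV$ is the class of objects $E$ that fit into a triangle $E'\to E\to E''$ with $E'\in\UU$ and $E''\in\VV$. The extreme Harder--Narasimhan (HN) phases are $\phi^\pm$, with $\phi^-(0)=+\infty$ and $\phi^+(0)=-\infty$.

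\section{Polynomial stability conditions}

\subsection{Slicings and central charges}
We recall the definitions of \cite[Section 2]{Bayer}. Let $S$ be the set of germs at $+\infty$ of continuous functions $\psi$ such that $\pi\psi(m)$ is an argument of some non-zero polynomial in $\C[m]$. It is totally ordered by comparing values for $m\gg0$.

\begin{Def}
A polynomial stability condition on a triangulated category $\DD$ consists of a homomorphism $Z\colon K(\DD)\to\C[m]$ and extension-closed subcategories $\PP(\psi)$, $\psi\in S$, such that:
\begin{enumerate}[label={(\alph*)}]
\item $\PP(\psi+1)=\PP(\psi)[1]$, and $\Hom(\PP(\psi),\PP(\psi'))=0$ for $\psi\succ\psi'$;
\item every object has a finite filtration with factors in $\PP(\psi_1),\dots,\PP(\psi_r)$ for some $\psi_1\succ\dots\succ\psi_r$;
\item $Z(E)(m)\in\R_{>0}e^{i\pi\psi(m)}$ for $0\ne E\in\PP(\psi)$ and $m\gg0$.
\end{enumerate}
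\end{Def}

Its \emph{limit slicing} is the $\R$-valued slicing $\QQ(\phi)=\langle\PP(\psi):\psi(+\infty)=\phi\rangle$.

Consider the subcategory attached by a slicing to an interval of length less than one. If a triangle $E'\to E\to E''$ has all its terms in this subcategory, we call $E'$ a \emph{strict subobject} and $E''$ a \emph{strict quotient} of $E$. If $E'\neq0$, then the map $E'\to E$ is non-zero, as otherwise $E'[1]$ would be a summand of $E''$. The same holds for quotients. The subcategory has \emph{finite length} if the strict subobjects of each object satisfy the ascending and descending chain conditions.

The stability condition is \emph{locally finite} if there is $\eta>0$ such that every $\PP((\psi-\eta,\psi+\eta))$ has finite length.

\subsection{Refining a slicing}

\begin{Prop}\label{prop:refine}
Let $\QQ$ be an $\R$-valued slicing of $\DD$ such that every $\QQ(\phi)$ has finite length. Let $Z\colon K(\DD)\to\C[m]$ be a homomorphism such that for $0\ne E\in\QQ(\phi)$, the polynomial $Z(E)$ is non-zero with leading coefficient in $\R_{>0}e^{i\pi\phi}$. Then there is a polynomial stability condition $(Z,\PP)$ with limit slicing $\QQ$.
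\end{Prop}

\begin{proof}
Fix $\phi$. A non-zero $E\in\QQ(\phi)$ has a phase $\psi(E)\in S$ with limit $\phi$, and these phases have the see-saw property on triangles in $\QQ(\phi)$. Call $E$ semistable if $\psi(E')\preceq\psi(E)$ for all non-zero strict subobjects $E'$. Let $\PP(\psi)$ consist of zero and the semistable objects of phase $\psi$. As $\QQ$ is a slicing, it is enough to verify the axioms inside $\QQ(\phi)$.

\emph{Step 1: morphisms.} Let $u\colon E\to F$ be a non-zero morphism between semistable objects. Its cone lies in $\QQ([\phi,\phi+1])$. So the cone is filtered by $K[1]$, $G$ and $Q$, with $K,Q\in\QQ(\phi)$ and $G\in\QQ((\phi,\phi+1))$. By the octahedral axiom, $u$ factors as $E\to C\to D\to F$, with triangles
\[
K\to E\to C,\qquad C\to D\to G,\qquad D\to F\to Q.
\]
The outer triangles give $C\in\QQ(\ge\phi)$ and $D\in\QQ(\le\phi)$. The middle one then gives $C,D\in\QQ(\phi)$. Both are non-zero because $u\neq 0$.

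The HN factors of $G$ have limiting phases in $(\phi,\phi+1)$, so $Z(G)(m)/Z(C)(m)$ has non-negative imaginary part for $m\gg0$. Hence
\[
\psi(E)\preceq\psi(C)\preceq\psi(D)\preceq\psi(F).
\]
This proves the vanishing in (a).

By the chain conditions, every non-zero $E$ has a semistable strict quotient of phase $\preceq\psi(E)$. If $E$ is not semistable, it also has a semistable strict subobject of phase $\succ\psi(E)$. Together with the vanishing, this shows that $\PP(\psi)$ is closed under extensions.

\emph{Step 2: minimal quotients.} Call a semistable strict quotient $B$ of $E$ \emph{minimal} if $\Hom(E,B')=0$ for all semistable $B'\in\QQ(\phi)$ with $\psi(B')\prec\psi(B)$. Then $\psi(B)\preceq\psi(Q)$ for every non-zero strict quotient $Q$ of $E$.

A semistable object is its own minimal quotient. Otherwise, choose a semistable strict subobject $A$ with $\psi(A)\succ\psi(E)\succ\psi(E/A)$. By Step 1, a minimal quotient of $E/A$ is also one of $E$. The ascending chain condition therefore shows that minimal quotients exist.

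\emph{Step 3: filtrations.} Let $E_1\to E\to B$ be the triangle of a minimal quotient. Suppose $E_1\neq0$, and let $B_1$ be a minimal quotient of $E_1$. An extension of $B$ by $B_1$ is a strict quotient of $E$, so $\psi(B_1)\succeq\psi(B)$. We repeat this with $E_1$. The process stops by the descending chain condition, and merging factors of equal phase gives the filtration in (b).
\end{proof}

\section{Stability vectors over a base}\label{sect:statement}

From now on, $Y$ is a smooth connected quasi-projective variety of dimension $n$ with an ample line bundle $L$, and $f\colon X\to Y$ is flat and projective. The category $\DD$ is $D^b(X)$ or, more generally, a $Y$-linear strong semiorthogonal component of it whose projection functor has finite cohomological amplitude. It has base changes $\DD_T$, and the projection functors commute with pull-back and push-forward \cite[Section 3]{BLMNPS}.

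As $Y$ is smooth, each $E\in\DD$ has a bounded fiber $E_y\in\DD_y$ at every point $y$. We write $E_{(y)}$ for the localization of $E$ over $\Spec\OO_{Y,y}$, and $i$ for the inclusion of $X_y$ into $X\times_Y\Spec\OO_{Y,y}$. The \emph{support} of $E$ is the closed set
\[
\supp E=\{y\in Y: E_y\ne0\}=\{y\in Y:E_{(y)}\ne0\}.
\]

\subsection{Stability conditions over $Y$}
A stability condition $\sigma$ on $\DD$ over $Y$ in the sense of \cite[Section 21]{BLMNPS} consists of stability conditions $\sigma_y=(Z_y,\PP_y)$ on the categories $\DD_y$. Their central charges come from a single homomorphism on a lattice of finite rank. For $\DD=D^b(X)$ such $\sigma$ always exist \cite[Theorem 1.1]{LLL}. We use the following properties.
\begin{enumerate}[label={(F\arabic*)}]
\item\label{F1} Each $\sigma_y$ has the support property. In particular, $|Z_y|$ takes only finitely many values below any given bound on semistable objects.
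\item\label{F2} The $\sigma_y$ admit base change to field extensions, and semistability is preserved and detected by such base change.
\item\label{F3} For $E\in\DD$, the function $y\mapsto\phi^-(E_y)$ is lower semicontinuous, and $y\mapsto\phi^+(E_y)$ is upper semicontinuous. Both take finitely many values \cite[Lemma 8.21]{LLL}.
\item\label{F4} The semistable objects of fixed class and phase form an algebraic stack of finite type over $Y$ with affine diagonal. It has a good moduli space, proper over $Y$, which parametrizes S-equivalence classes. Geometric stability is an open condition. See \cite[Theorem 21.24]{BLMNPS}.
\end{enumerate}

\subsection{Local t-structures}

\begin{Thm}\label{thm:local}
Let $\sigma$ be a stability condition on $\DD$ over $Y$. There is a bounded t-structure on $\DD$ with
\begin{align*}
\DD^{\le0}&=\{E: \phi^-(E_y)>0\text{ for all }y\},\\
\DD^{\ge0}&=\{E:\phi^+(E_y)\le1+c(y)\text{ for all }y\}.
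\end{align*}
Restriction to open subsets of $Y$ is t-exact. If the central charge takes values in $\Q[i]$, then the heart is Noetherian.
\end{Thm}

\subsection{Construction of polynomial stability conditions}

\begin{Def}\label{def:vector}
A stability vector over $Y$ is a sequence $\sigma_0,\dots,\sigma_n$ of stability conditions $\sigma_d=(Z_{d,y},\PP_{d,y})_{y}$ on $\DD$ over $Y$ for which there is $0<\epsilon\le\frac12$ with
\[
\PP_{d+1,y}(\phi)\subset\PP_{d,y}\bigl([\phi+\epsilon,\phi+1-\epsilon]\bigr)
\qquad\text{for all $d<n$, $y\in Y$, $\phi\in\R$.}
\]
\end{Def}

This is a uniform, two-sided version of the order relation used in \cite{Li}. Given a stability vector, we measure $E\in\DD$ at $y$ by means of $\sigma_{d(y)}$:
\begin{equation}\label{eq:phases}
\phi_y^-(E)=\phi^-_{\sigma_{d(y)}}(E_y),\qquad
\phi_y^+(E)=\phi^+_{\sigma_{d(y)}}(E_y)-c(y).
\end{equation}
Note that $\phi_y^+(E)$ can be smaller than $\phi_y^-(E)$.

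\begin{Thm}\label{thm:main}
Let $\sigma_0,\dots,\sigma_n$ be a stability vector over $Y$.
\begin{enumerate}[label={(\alph*)}]
\item The categories
\[
\QQ(\phi)=\{E\in\DD:\phi_y^-(E)\ge\phi\ge\phi_y^+(E)\text{ for all }y\in Y\}
\]
form a slicing of $\DD$. The HN factors of $E$ are supported in $\supp E$.
\item Assume that $Y$ is projective, and that there are $\xi_d\in K(\mathrm{Perf}\,X)\otimes\C$ with $Z_{d,y}(A)=\chi(X_y,\xi_d\otimes A)$ for all $d$, $y$ and $A\in\DD_y$. Let $\omega$ be a real ample class on $Y$, and let $U\in H^{\mathrm{even}}(Y,\C)$ have constant term $1$. Then
\[
Z(E)(m)=\int_Y\sum_{d=0}^n m^d\omega^d\cdot\ch\bigl(f_*(\xi_d\otimes E)\bigr)\cdot U
\]
is the central charge of a locally finite polynomial stability condition $(Z,\PP)$ on $\DD$ with limit slicing $\QQ$.
\end{enumerate}
\end{Thm}

The classes $\xi_d$ exist whenever the central charges factor through the uniformly numerical relative Grothendieck group. This holds on the whole distinguished component of \cite{LLL}; see \cite[Section 3]{Cheng}. The proofs of both theorems occupy sections \ref{sect:extend} and \ref{sect:HN}.

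\section{The adiabatic limit}

\subsection{Examples}
Let $\sigma$ be any stability condition over $Y$, with central charge $\chi(\xi\otimes-)$. Choose $\rho_0,\dots,\rho_n\in\C^*$ together with real phases that decrease at each step by an amount in $(0,1)$. Rotating and rescaling $\sigma$ by $\rho_d$ gives a stability vector with $\xi_d=\rho_d\,\xi$. Its members can then be deformed independently of each other, as long as they move by a small distance.

For $X=Y$, the slicing $\QQ$ refines the t-structure of perverse coherent sheaves. Theorem \ref{thm:main} then becomes the smooth case of the main theorem of \cite{Bayer}.

For general $f$, take $\rho_d=(-i)^d/d!$, $\omega=c_1(L)$ and $U=\td Y$. By Riemann--Roch,
\[
Z(E)(m)=\chi\bigl(X,\xi\otimes E\otimes f^*L^{k}\bigr)\big|_{k=-im}.
\]
We call the resulting $(Z,\PP)$ the \emph{adiabatic limit} of $\sigma$.

\subsection{Stable objects}
The following proposition uses lemmas from the next two sections, and is not needed there.

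\begin{Prop}\label{prop:stable}
Let $(Z,\PP)$ be as in Theorem \ref{thm:main}. Let $y\in Y$, and let $A\in\DD_y$ be $\sigma_{d(y)}$-stable of phase $\phi$.
\begin{enumerate}[label={(\alph*)}]
\item There is $E\in\DD$ with support $\overline y$ such that $E_{(y)}\cong i_*A$ and $\phi_z^-(E)>\phi>\phi_z^+(E)$ for all $z\ne y$.
\item Every such $E$ is $(Z,\PP)$-stable. In particular, an object is stable if all its fibers are $\sigma_n$-semistable of phase $\phi$ and its generic fiber is stable.
\item The stable objects with constant central charge are exactly the push-forwards of $\sigma_0$-stable objects on closed fibers.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Take extensions $P$ and $I$ of $i_*A$ satisfying \eqref{eq:gap}. By Lemma \ref{lem:maps}, after twisting $P$ there is a triangle $G\to P\to I$ with $G_{(y)}=0$. Decompose $G$ as $G'\to G\to G''$, with $G'\in\QQ(>\phi-\frac12)$ and $G''\in\QQ(\le\phi-\frac12)$. Let $E$ be the cone of $G'\to P$. The triangles $P\to E\to G'[1]$ and $G''\to E\to I$ give the two inequalities.

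(b) We have $E\in\QQ(\phi)$. Let $E'\to E\to E''$ be a triangle in $\QQ(\phi)$. By Lemmas \ref{lem:support} and \ref{lem:local}(c), one of $E'$, $E''$ vanishes at $y$. By Lemma \ref{lem:hom} its map to or from $E$ is zero, so it is itself zero. The last claim follows from Definition \ref{def:vector}.

(c) By Lemma \ref{lem:leading}, a semistable object has constant central charge if and only if its support is finite. By Lemma \ref{lem:local}, it is then an iterated extension of push-forwards of $\sigma_0$-stable objects of one phase. These are stable by (b).
\end{proof}

\section{Extending semistable objects}\label{sect:extend}

In this section we fix one stability condition $\sigma$ over $Y$.

\subsection{Objects supported on one fiber}
Let $y\in Y$ and $c=c(y)$. Let $\TT_y$ be the category of objects of $\DD_{\Spec\OO_{Y,y}}$ that are supported on $X_y$. Each of them is an iterated extension of objects $i_*B$ with $B\in\DD_y$. To see this, filter the cohomology sheaves by powers of the maximal ideal, and apply the projection functor.

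If $j$ is the inclusion of a principal Cartier divisor, there is a triangle $B[1]\to j^*j_*B\to B$. The map $i$ is a composition of $c$ such inclusions. Thus $i^!=i^*[-c]$, and the counit fits into a triangle
\begin{equation}\label{eq:koszul}
C\to i^*i_*B\to B,\qquad C\in\langle B[1],\dots,B[c]\rangle.
\end{equation}
Statements like the next one go back to \cite{Toda}; we include a proof.

\begin{Lem}\label{lem:local}
\begin{enumerate}[label={(\alph*)}]
\item The categories $\TT_y(\phi)=\langle i_*\PP_y(\phi)\rangle$ form a slicing of $\TT_y$.
\item The extreme phases of $0\ne T\in\TT_y$ are $\phi^-(T_y)$ and $\phi^+(T_y)-c$.
\item If $A\in\PP_y(\phi)$ is stable, then $i_*A$ has no non-trivial strict subobject in $\TT_y(\phi)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $A,B\in\DD_y$ be semistable. By \eqref{eq:koszul}, we have $\Hom(i_*B,i_*A)=\Hom(B,A)$ if $\phi(B)\ge\phi(A)$. If $\phi(B)>\phi(A)$, then moreover $\Ext^1(B,A)\to\Ext^1(i_*B,i_*A)$ is surjective.

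(a) It remains to construct HN filtrations. Among the filtrations of $T$ with factors $i_*A_1,\dots,i_*A_r$, where the $A_j$ are non-zero and semistable, choose one that minimizes the mass $\sum|Z_y(A_j)|$. This is possible by \ref{F1}.

Suppose that $A=A_j$ and $B=A_{j+1}$ satisfy $\phi(A)<\phi(B)$. The corresponding two-step subquotient of $T$ is $i_*G$, for a triangle $A\to G\to B\to A[1]$. If the last map is zero, we exchange $A$ and $B$. Otherwise $\phi(B)\le\phi(A)+1$. Equality is impossible: we could then replace $A$ and $B$ by the kernel and the shifted cokernel of $B\to A[1]$ in $\PP_y(\phi(B))$, and this would lower the mass.

So the HN factors of $G$ have charges $a_kZ_y(A)+b_kZ_y(B)$, with $a_k,b_k\ge0$ and $\sum a_k=\sum b_k=1$. By minimality and the triangle inequality, there are exactly two factors, with the charges and phases of $B$ and of $A$. We substitute them for $A$ and $B$.

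In each case the mass is unchanged and the sequence of phases has one inversion fewer. After finitely many steps the phases are weakly decreasing.

(b) Let $a\le b$ be the extreme phases of $T$. By \eqref{eq:koszul}, $T_y\in\PP_y([a,b+c])$. There are non-zero maps $T\to i_*A$ and $i_*B\to T$ with $A\in\PP_y(a)$ and $B\in\PP_y(b)$. Their adjoints $T_y\to A$ and $B\to T_y[-c]$ show that both bounds are attained.

(c) Let $T'\to i_*A\to T''$ be a triangle in $\TT_y(\phi)$ with $T'\ne0$. Choose a non-zero map $i_*B\to T'$, with $B$ stable of phase $\phi$. The composition $i_*B\to i_*A$ is non-zero, since $\Hom(i_*B,T''[-1])=0$. It is therefore an isomorphism. Hence $T''[-1]$ is a summand of $T'$, and so $T''=0$.
\end{proof}

\subsection{Morphisms}
For $E,F\in\DD$, the complex $K=f_*\mathcal{H}om(E,F)$ is bounded below and has coherent cohomology sheaves.

\begin{Lem}\label{lem:hom}
If $\Ext^j(E_y,F_y[-c(y)])=0$ for all $y\in Y$ and $j\le0$, then $\Hom(E,F)=0$.
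\end{Lem}

\begin{proof}
We may assume $K\neq0$. Let $j$ be minimal with $H^j(K)\ne0$, and let $y$ be an associated point of $H^j(K)$. By adjunction,
\[
0\ne\Ext^j_{\OO_{Y,y}}\bigl(\kappa(y),K_{(y)}\bigr)=\Ext^j(i_*E_y,F_{(y)})=\Ext^j(E_y,F_y[-c(y)]).
\]
Thus $j>0$, and $\Hom(E,F)=H^0(Y,K)=0$.
\end{proof}

\begin{Lem}\label{lem:maps}
Up to a trivialization of $L^k$ at $y$, every morphism $E_{(y)}\to F_{(y)}$ is the localization of a morphism $E\otimes f^*L^{-k}\to F$ for some $k$.
\end{Lem}

\begin{proof}
The morphism comes from $H^0(Y_t,K)$, where $Y_t\ni y$ is the non-vanishing locus of some $t\in H^0(L^a)$. This group is the colimit of the groups $H^0(Y,K\otimes L^{ak})$ under multiplication by $t$.
\end{proof}

\subsection{Serre vanishing}
Let $p\colon X\times\bP^N\to X$ be the projection.

\begin{Lem}\label{lem:serre}
Let $G\in\DD_{Y\times\bP^N}$ have phases in $[a,b]$ at every closed point of $Y\times\bP^N$, and let $\eta>0$. Then for all sufficiently large $k$ and all $z\in Y$,
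\[
\phi^-\bigl((p_*G(k))_z\bigr)>a-\eta,\qquad
\phi^+\bigl((p_*G(-k))_z\bigr)<b-N+\eta .
\]
\end{Lem}

\begin{proof}
First fix a closed point $z$, and put $M_k=(p_*G(k))_z$. Rotate $\sigma_z$ by $a-\frac\eta2$, and deform it slightly so that its central charge becomes rational. By \cite[Proposition 5.0.1]{AP}, this gives a bounded t-structure on $\DD_z$ with Noetherian heart such that
\[
\PP_z(\ge a)\subset D^{\le0}\subset\PP_z(>a-\eta).
\]
We show by induction on $N$ that $M_k\in D^{\le0}$ for $k\gg0$. The case $N=0$ is trivial.

For a linear form $\ell\ne0$, the cone of $\ell\colon M_{k-1}\to M_k$ is the corresponding object for the hyperplane $\ell=0$. By induction, $\ell\colon H^j(M_{k-1})\to H^j(M_k)$ is surjective for all $j\ge1$ and $k\ge k(\ell)$. In particular, only finitely many $j\geq 1$ have to be considered. As the heart is Noetherian, the coordinate $x_0$ acts by isomorphisms for $k\gg0$. We use it to identify these objects $H^j(M_k)$ with a single object $M$.

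The coordinate $x_1$ commutes with $x_0$, so it becomes an endomorphism $\theta$ of $M$ that does not depend on $k$. Taking $\ell=x_1-\lambda x_0$, we see that $\theta-\lambda$ is surjective for every $\lambda\in\C$. Since $\Hom(M,M)$ is finite-dimensional, some product of such factors is zero. Hence $M=0$.

The second inequality at $z$ is dual. The same result of \cite{AP}, applied to the opposite category, gives a t-structure with Artinian heart such that $\PP_z(\le b)\subset D^{\ge0}\subset\PP_z(<b+\eta)$. By induction, $\ell\colon M_{-k-1}[N]\to M_{-k}[N]$ is injective on $H^j$ for $j\le-1$ and $k\gg0$. The same argument shows that these cohomology objects vanish for $k\gg0$.

It remains to make $k$ independent of $z$. Let $Y_k$ be the set of points where the first inequality holds for all of $k,\dots,k+N$. It is open by \ref{F3}. The Koszul complex of $x_0,\dots,x_N$ gives
\[
p_*G(k+N+1)\in\bigl\langle p_*G(k+N),\ p_*G(k+N-1)[1],\ \dots,\ p_*G(k)[N]\bigr\rangle,
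\]
so $Y_k\subset Y_{k+1}$. The union of the $Y_k$ contains all closed points, and therefore $Y_k=Y$ for $k\gg0$. For the second inequality, read the Koszul complex as a right resolution of its first term.
\end{proof}

\subsection{The extension property}

\begin{Lem}\label{lem:family}
Let $A\in\PP_y(\phi)$ be stable. There are a smooth connected variety $W$, a projective, surjective, generically finite morphism $\pi\colon W\to\overline y$, and an object $\EE\in\DD_W$ with the following properties. All fibers of $\EE$ are semistable of phase $\phi$, and the push-forward to $X_y$ of its generic fiber is $A^{\oplus r}$ for some $r\ge1$.
\end{Lem}

\begin{proof}
Over some finite extension $K$ of $\kappa(y)$, the object $A_K$ has a geometrically stable subobject $A'$ of phase $\phi$. Push-forward along a finite field extension becomes a sum of conjugates over an algebraic closure. By \ref{F2} it therefore preserves semistability and phase. Hence the push-forward of $A'$ is a subobject of $A^{\oplus[K:\kappa(y)]}$ in $\PP_y(\phi)$, and so it is a sum of copies of $A$. This remains true if $K$ is enlarged.

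Let $\MM$ be the moduli stack in \ref{F4} containing $A'$. Let $\MM^{\mathrm{rig}}$ be its rigidification by scalar automorphisms, which has the same good moduli space. Let $\ZZ\subset\MM^{\mathrm{rig}}$ be the reduced closure of the point $A'$. Its good moduli space is proper over $Y$. The geometrically stable objects form a dense saturated open substack of $\ZZ$ with trivial stabilizers.

By \cite[Theorem 2.11]{ER}, such a stack admits a birational morphism $\ZZ'\to\ZZ$ from a Deligne--Mumford stack with finite inertia, whose coarse space is projective over the good moduli space of $\ZZ$. Take a finite cover of $\ZZ'$ by an integral scheme \cite[Th\'eor\`eme 16.6]{LMB}. Enlarge its function field so that it contains $K$, and apply Chow's lemma and resolution of singularities. We obtain $W$ as in the statement, with a map $W\to\MM^{\mathrm{rig}}$ that is given by $A'$ at the generic point.

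The pull-back to $W$ of the $\mathbb G_m$-gerbe $\MM\to\MM^{\mathrm{rig}}$ is generically trivial. As $W$ is smooth, it is trivial. A section of it is the desired family $\EE$.
\end{proof}

By an \emph{extension} of $T\in\TT_y$ \emph{over $\overline y$} we mean an object $E\in\DD$ with $\supp E\subset\overline y$ and $E_{(y)}\cong T$.

\begin{Prop}\label{prop:extend}
Let $A\in\PP_y(\phi)$ and $\eta>0$. Then $i_*A$ has extensions $P$ and $I$ over $\overline y$ such that
\[
\phi^-(P_z)\ge\phi-\eta,\qquad\phi^+(I_z)\le\phi+c(y)+\eta\qquad\text{for all }z\in Y,
\]
and such that $\phi^+(I_z)\le\phi+c(y)$ whenever $d(z)=d(y)-1$.
\end{Prop}

\begin{proof}
Let $\KK$ be the class of objects of $\TT_y$ that have an extension over $\overline y$ satisfying the bound for $P$. Let $\KK'$ be the corresponding class for $I$. The bounds are not affected by twisting with $L$. By Lemma \ref{lem:maps}, both classes are therefore extension-closed, $\KK$ is closed under cones, and $\KK'$ is closed under cones shifted by $[-1]$. In particular, we may assume that $A$ is stable. Put $T=i_*A$.

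\emph{Step 1: $T^{\oplus r}$ lies in $\KK\cap\KK'$.} Take $\pi$, $\EE$ and $r$ from Lemma \ref{lem:family}, and choose a closed embedding $j\colon W\to Y\times\bP^N$ over $Y$. It is a regular embedding of codimension $c(y)+N$. As in \eqref{eq:koszul}, the closed fibers of $G=j_*\EE$ have phases in $[\phi,\phi+c(y)+N]$.

For every $k$, the object $p_*G(k)=\pi_*\EE(k)$ is an extension of $T^{\oplus r}$ over $\overline y$. By Lemma \ref{lem:serre}, for $k\gg0$ the objects $P=\pi_*\EE(k)$ and $I=\pi_*\EE(-k)$ satisfy the two displayed bounds.

Now let $z\in\overline y$ with $d(z)=d(y)-1$. Then $\pi$ is finite over a neighborhood of $z$, so $\OO(1)$ is trivial on the semilocal scheme $W\times_Y\Spec\OO_{Y,z}$. Thus $(\pi_*\EE(-k))_z$ does not depend on $k$. Its bound therefore holds for every $\eta>0$, which gives the last inequality.

\emph{Step 2: $T$ lies in $\KK\cap\KK'$.} The object $T$ has some extension over $\overline y$: extend $A$ to a bounded complex on $f^{-1}(\overline y)$, push it forward, and project to $\DD$. By \ref{F3}, it follows that $T[s]\in\KK$ for $s\gg0$.

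The endomorphism $0\oplus\mathrm{id}$ of $T\oplus T^{\oplus(r-1)}$ has cone $T\oplus T[1]$, so this object is in $\KK$. The map $T[s]\oplus T[s+1]\to T\oplus T[s]$ given by the identity of $T[s]$ has cone $T\oplus T[s+2]$. By induction, $T\oplus T[s]\in\KK$ for all odd $s>0$. For large odd $s$, the object $T$ is the cone of $T[s]\to T\oplus T[s]$, and so $T\in\KK$. The same argument with negative shifts gives $T\in\KK'$.
\end{proof}

\section{Existence of Harder--Narasimhan filtrations}\label{sect:HN}

\subsection{Gluing}
We treat two cases together. In the first, a stability vector is given and $\phi_y^\pm$ are defined by \eqref{eq:phases}. In the second, a single $\sigma$ is given, and we use \eqref{eq:phases} with $\sigma_d=\sigma$ for all $d$. In both cases, $\DD_y$ and $\TT_y$ carry the slicings defined by $\sigma_{d(y)}$.

If $y$ is a generic point of a closed set containing $\supp E$, then $E_{(y)}\in\TT_y$. By Lemma \ref{lem:local}(b), the extreme phases of $E_{(y)}$ are then $\phi_y^\pm(E)$.

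A \emph{cut} $J$ assigns to every $y$ a half-line $J_y$ of the form $(t_y,+\infty]$ or $[t_y,+\infty]$. Put
\[
\UU_J=\{E:\phi^-_y(E)\in J_y\text{ for all }y\},\qquad
\VV_J=\{E:\phi^+_y(E)\notin J_y\text{ for all }y\}.
\]
These classes are extension-closed and invariant under twisting by $L$. The first is stable under $[1]$ and the second under $[-1]$. By Lemma \ref{lem:hom},
\begin{equation}\label{eq:orth}
\Hom(\UU_J,\VV_J)=0.
\end{equation}
We call $J$ \emph{admissible at $y$} if the following holds for every semistable $A\in\DD_y$. If $\phi(A)\in J_y$, then $i_*A$ has an extension over $\overline y$ in $\UU_J$. If $\phi(A)\notin J_y$, then it has one in $\VV_J$.

\begin{Prop}\label{prop:glue}
If $J$ is admissible at all points of $\supp E$, then there is a triangle $E'\to E\to E''$ with $E'\in\UU_J$ and $E''\in\VV_J$, both supported in $\supp E$.
\end{Prop}

\begin{proof}
We use Noetherian induction on the support. Let $y$ be a generic point of $\supp E$. Lemma \ref{lem:local} gives a triangle $T'\to E_{(y)}\to T''$, where $T'$ has phases in $J_y$ and $T''$ has phases outside $J_y$. By admissibility and Lemma \ref{lem:maps}, they have extensions $P\in\UU_J$ and $I\in\VV_J$ over $\overline y$.

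After twisting $P$, the map $T'\to E_{(y)}$ extends to $P\to E$. Its cone $E_1$ localizes to $T''$. After twisting $I$, there is a triangle $E_2\to E_1\to I$ with $(E_2)_{(y)}=0$. The support of $E_2$ is a proper closed subset of $\supp E$. By induction,
\[
E\in\{P\}*\{E_2\}*\{I\}\subset\UU_J*\UU_J*\VV_J*\VV_J=\UU_J*\VV_J.
\]
All objects involved are supported in $\supp E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Take $J_y=(0,+\infty]$ for all $y$, and let $A\in\PP_y(\phi)$. If $\phi>0$, then the object $P$ of Proposition \ref{prop:extend} with $\eta<\phi$ lies in $\UU_J$. For any $\phi$, the object $I$ obtained with $\eta=1$ satisfies
\begin{equation}\label{eq:depth}
\phi^+_y(I)=\phi,\qquad\phi_z^+(I)\le\phi-1\quad\text{for }z\ne y.
\end{equation}
So $I\in\VV_J$ if $\phi\le0$, and $J$ is admissible everywhere. Proposition \ref{prop:glue} and \eqref{eq:orth} give the t-structure. It is bounded by \ref{F3}. It is compatible with restriction to open subsets because it is defined pointwise.

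Assume now that the central charge is rational, and let $\cA$ be the heart. We show by Noetherian induction on the support that every $E\in\cA$ is Noetherian. Let $K_1\subset K_2\subset\dots$ be subobjects of $E$. They are supported in $\supp E$, since restriction to open sets is exact. Let $y$ be a generic point of $\supp E$.

By d\'evissage, $Z_y$ extends to $K(\TT_y)$. With the slicing of Lemma \ref{lem:local}, it defines a stability condition with rational central charge, which is locally finite by \ref{F1}. So $\TT_y((0,1])$ is Noetherian by \cite[Proposition 5.0.1]{AP}, and the localizations $(K_j)_{(y)}$ stabilize. After dividing by one of the $K_j$, we may assume that they all vanish at $y$.

Change the cut at the single point $y$ to $J_y=(1,+\infty]$. It is admissible at $y$ by \eqref{eq:depth}. It remains admissible at the other points of $\supp E$, because $y$ is not in their closures. Let $E'\to E\to E''$ be the resulting triangle. The pointwise description of $\cA$ shows that it is a short exact sequence in $\cA$. We have $E'_{(y)}=0$, as the phases of $E_{(y)}$ are at most $1$.

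Each $K_j$ lies in $\UU_J$, so $K_j\subset E'$ by \eqref{eq:orth}. The object $E'$ is Noetherian by induction, and hence the chain stabilizes. \qed

\subsection{The limit slicing}
From now on a stability vector is given. Let $A\in\DD_y$ be $\sigma_{d(y)}$-semistable of phase $\phi$, and apply Proposition \ref{prop:extend} to $\sigma_{d(y)}$ with $\eta=\epsilon/2$.

Let $z\in\overline y\setminus\{y\}$, and put $e=d(y)-d(z)=c(z)-c(y)\ge1$. Passing from $\sigma_{d(y)}$ to $\sigma_{d(z)}$ raises $\phi^-$ by at least $e\epsilon$, and raises $\phi^+$ by at most $e(1-\epsilon)$. Therefore
\begin{equation}\label{eq:gap}
\phi_z^-(P)\ge\phi+\frac\epsilon2,\qquad\phi_z^+(I)\le\phi-\frac\epsilon2\qquad\text{for all }z\ne y.
\end{equation}
We also have $\phi_y^-(P)=\phi=\phi_y^+(I)$. This proves the following.

\begin{Lem}\label{lem:admissible}
A cut whose endpoints $t_y$ all lie in an interval of length less than $\epsilon/2$ is admissible at every point.
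\end{Lem}

For an interval $\Delta\subset\R$, let $\QQ(\Delta)$ be the class of objects $E$ such that no $\phi_y^-(E)$ lies below $\Delta$ and no $\phi_y^+(E)$ lies above $\Delta$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Compatibility with the shift is clear, and the vanishing of morphisms is a case of \eqref{eq:orth}. We construct HN filtrations by Noetherian induction on the support. Let $y$ be a generic point of $\supp E$, and let $\phi_1>\dots>\phi_r$ be the phases of $E_{(y)}$ in $\TT_y$.

Apply Proposition \ref{prop:glue} to $E$ with the constant cut $[\phi_r,+\infty]$. Apply it again to the first term of the resulting triangle with the cut $(\phi_r,+\infty]$, then with $[\phi_{r-1},+\infty]$, and so on. We obtain a filtration of $E$ whose factors are supported in $\supp E$ and lie in $\QQ(\Delta)$ for
\[
\Delta=(\phi_1,\infty),\ \{\phi_1\},\ (\phi_2,\phi_1),\ \dots,\ \{\phi_r\},\ (-\infty,\phi_r).
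\]
By uniqueness of HN filtrations in $\TT_y$, the factors belonging to the open intervals vanish at $y$. By induction they have HN filtrations, and by \eqref{eq:orth} the phases of these lie in the respective intervals. Inserting them gives an HN filtration of $E$.
\end{proof}

By \eqref{eq:orth}, the notation $\QQ(\Delta)$ now has its usual meaning for the slicing $\QQ$.

\subsection{Finite length}

\begin{Lem}\label{lem:support}
Let $\Delta$ have length less than one. Then the strict subobjects and quotients of $E$ in $\QQ(\Delta)$ are supported in $\supp E$.
\end{Lem}

\begin{proof}
Let $E'\to E\to E''$ be a triangle in $\QQ(\Delta)$. Suppose that a generic point $y$ of $\supp E'\cup\supp E''$ is not in $\supp E$. Then $E''_{(y)}\cong E'_{(y)}[1]$ is a non-zero object of $\TT_y(\Delta)\cap\TT_y(\Delta+1)$, which is impossible.
\end{proof}

We now make the assumptions of Theorem \ref{thm:main}(b).

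\begin{Lem}\label{lem:leading}
Let $E\in\QQ(\Delta)$ have support of dimension at most $d$. Then $Z(E)$ has degree at most $d$, and its coefficient of $m^d$ is
\begin{equation}\label{eq:leading}
a_d(E)=\sum_{d(y)=d}(\omega^d\cdot\overline y)\sum_jZ_{d,y}(A_{y,j}).
\end{equation}
Here the $i_*A_{y,j}$ are the factors of a filtration of $E_{(y)}$, and the $A_{y,j}$ are $\sigma_d$-semistable with phases in $\Delta$.
\end{Lem}

\begin{proof}
Such filtrations exist by Lemma \ref{lem:local}. For a perfect complex $\xi$ on $X$, the complex $f_*(\xi\otimes E)$ is supported in $\supp E$. Its Chern character vanishes in codimension less than $n-d$, and in codimension $n-d$ it is the class of its $d$-dimensional cycle. The multiplicity of $\overline y$ in this cycle is $\sum_j\chi(X_y,\xi\otimes A_{y,j})$.
\end{proof}

\begin{Prop}\label{prop:finite}
If $\Delta$ has length less than $\epsilon/2$, then $\QQ(\Delta)$ has finite length.
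\end{Prop}

\begin{proof}
We use induction on $d=\dim\supp E$. Fix $\phi\in\Delta$. The function $\Re(e^{-i\pi\phi}a_d)$ is additive, and it is non-negative on strict subquotients of $E$. By Lemma \ref{lem:support}, only finitely many points $y$ occur in \eqref{eq:leading} for these subquotients. By \ref{F1}, the function is therefore bounded below by a positive constant on those with support of dimension $d$. So in any chain of strict subobjects of $E$, all but finitely many of the successive cones have support of dimension less than $d$.

Suppose that $\dots\to E_1\to E_0=E$ is an infinite descending chain, with non-zero cones $C_j$ of $E_{j+1}\to E_j$. After dropping some terms, we may assume that $\dim\supp C_j<d$ for all $j$. Let $J_y$ be the set of phases above $\Delta$ if $d(y)<d$, and the union of this set with $\Delta$ if $d(y)\ge d$. This cut is admissible by Lemma \ref{lem:admissible}. Let $E'\to E\to E''$ be the resulting triangle.

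The object $E'$ has no phases below $\Delta$, and $E''$ has none above $\Delta$. Since $E\in\QQ(\Delta)$, both lie in $\QQ(\Delta)$. As $E''\in\VV_J$, it vanishes at the points of dimension $d$.

All $C_j$ lie in $\VV_J$. By \eqref{eq:orth}, the map $E'\to E$ lifts successively to maps $E'\to E_j$. Their cones $F_j$ have no phases below $\Delta$. They fit into triangles $F_{j+1}\to F_j\to C_j$ with $F_0=E''$, so by induction on $j$ they have no phases above $\Delta$ either. Thus the $F_j$ form an infinite descending chain in $E''$. This contradicts $\dim\supp E''<d$.

Ascending chains are treated dually. After dividing by one member of the chain, all its members have support of dimension less than $d$. Exchange the two cases in the definition of $J$. The members of the chain then lie in $\UU_J$, so they form an ascending chain of strict subobjects of $E'$. Now it is $E'$ that has support of dimension less than $d$.
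\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $0\ne E\in\QQ(\phi)$ and $d=\dim\supp E$. The sum \eqref{eq:leading} is non-empty, and all its terms lie in $\R_{>0}e^{i\pi\phi}$. By Proposition \ref{prop:finite}, each $\QQ(\phi)$ has finite length. So Proposition \ref{prop:refine} gives $(Z,\PP)$.

For $\eta<\epsilon/4$ and $\phi=\psi(+\infty)$, the category $\PP((\psi-\eta,\psi+\eta))$ is contained in $\QQ([\phi-\eta,\phi+\eta])$. It therefore has finite length, and $(Z,\PP)$ is locally finite.
\end{proof}

\section{The space of polynomial stability conditions}

The topology of \cite[Section 8]{Bayer} is defined by pointwise convergence of central charges, by Bridgeland's distance between limit slicings, and by the semi-norm
\[
\|V\|=\sup_{E\text{ semistable}}\ \limsup_{m\to\infty}\frac{|V(E)(m)|}{|Z(E)(m)|}.
\]
The next estimate shows that our stability conditions vary continuously with the data. Thus a wall-crossing on the fibers of $f$ is also a wall-crossing of polynomial stability conditions on the total space.

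\begin{Prop-s}
Let $(\sigma_d,\xi_d,\omega,U)$ and $(\sigma'_d,\xi'_d,\omega',U')$ be data as in Theorem \ref{thm:main}(b), and let $0<\eta<1$. Assume that:
\begin{enumerate}[label={(\alph*)}]
\item for all $d$ and $y$, the slicings of $\sigma_{d,y}$ and $\sigma'_{d,y}$ have distance at most $\eta$;
\item $|Z'_{d,y}(A)-Z_{d,y}(A)|\le\eta|Z_{d,y}(A)|$ for all $\sigma_{d,y}$-semistable $A$;
\item $(1+\eta)\omega-\omega'$ and $\omega'-(1-\eta)\omega$ are nef.
\end{enumerate}
Then the limit slicings have distance at most $\eta$, and $\|Z'-Z\|\le(1+\eta)^{n+1}-1$.
\end{Prop-s}

\begin{proof}
The pointwise description gives $\QQ(\phi)\subset\QQ'([\phi-\eta,\phi+\eta])$, and likewise with $\QQ$ and $\QQ'$ exchanged. This is the first claim.

Let $E\in\QQ(\phi)$ have support of dimension $d$. The limit in the definition of the semi-norm is then $|a'_d(E)-a_d(E)|/|a_d(E)|$. We can compute both coefficients from the same filtrations of the objects $E_{(y)}$. All terms of \eqref{eq:leading} lie on one ray, and each is multiplied by a complex number within $(1+\eta)^{d+1}-1$ of $1$.
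\end{proof}

\end{document}
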